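\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,paralist}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Lg}{\mathrm{L}_g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of an invariance principle]{A Short Proof of an Invariance Principle for
Reaction-Diffusion Equations with Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

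\begin{document}

\begin{abstract}
Khoshnevisan, Kim, and Mueller have shown that a dissipative stochastic
reaction-diffusion equation on the circle can be coupled to a parabolic Anderson
model so that, with high probability, the ratio of the two solutions tends to one.
We give a short proof: restart the linear equation at integer times, interpolate
between consecutive solutions, and remove the resulting drift by Girsanov's theorem.
The argument works under weaker hypotheses and gives a faster rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $\dot W$ be a space-time white noise over the circle $\T=\R/2\Z$, and let $w$
solve the reaction-diffusion equation
\begin{equation}\label{SHE}
\left[\begin{aligned}
 &\partial_t w=\partial_x^2w+f(w)+g(w)\dot W&&\text{on }(0,\infty)\times\T,\\
 &w(0)=w_0&&\text{on }\T,
\end{aligned}\right.
\end{equation}
where $w_0\ge0$ and $f(0)=g(0)=0$. A sufficiently strong noise drives $w$ to zero.
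It is then natural to compare $w$ with the linearization of \eqref{SHE} at zero,
which is the parabolic Anderson model
\begin{equation}\label{PAM}
 \partial_tu=\partial_x^2u+\mu u+\sigma u\dot W,
 \qquad\text{where }\mu=f'(0+),\ \sigma=g'(0+).
\end{equation}
Khoshnevisan, Kim, and Mueller \cite{KKM} proved an invariance principle of this
kind: the two equations can be coupled so that $\log w(t)-\log u(t)\to0$ uniformly on
$\T$, off an event of arbitrarily small probability. They used it to carry limit
theorems for \eqref{PAM}, such as those of Gu and Komorowski \cite{GK}, over to
\eqref{SHE}.

The only earlier proof that we know of is the one in \cite{KKM}. It restarts
\eqref{PAM} from the current value of $w$ along a grid of times whose mesh tends to
zero. The resulting field stays close to $w$, but it jumps at the grid points. A
genuine solution of \eqref{PAM} is made to catch up with it after every jump, by means
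of a coupling of Mueller \cite{Mueller2} that involves an SPDE with non-Lipschitz
coefficients. An induction then shows that all of these attempts are likely to succeed.
That induction rests on large-deviation bounds, on moment bounds for a random
fundamental solution, and on the dissipation estimates of \cite{KKMS}.

We keep the idea of restarting, and use linearity to get rid of the jumps.
Let $v_n$ solve \eqref{PAM} from time $n$ on, with $v_n(n)=w(n)$, and put
\[
 V(t)=(n+2-t)\,v_{n-1}(t)+(t-n-1)\,v_n(t)\qquad\text{for }n+1\le t\le n+2.
\]
The field $V$ is continuous and positive, and it satisfies
\[
 \partial_tV=\partial_x^2V+\mu V+\sigma V(\dot W+h),
 \qquad\text{where }h=\frac{v_n-v_{n-1}}{\sigma V}.
\]
If the relative errors $v_n/w-1$ on $[n+1,n+3]\times\T$ are square summable, then
$V/w\to1$ and $h$ is square integrable. Girsanov's theorem then shows that $\dot W+h$,
observed from a late time on, is close to a white noise in total variation. So all that
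is needed is an error estimate on a time interval of fixed length, together with the
decay of $w$. We prove both directly, and use no result of \cite{GK,KKM,KKMS}.

Several of the ingredients have a history. Steering a solution by a drift, and paying
for the drift by Girsanov's theorem and a maximal coupling, is a method from the ergodic
theory of SPDEs; see Mattingly \cite{Mattingly}, Hairer \cite{Hairer}, and especially
the ``control-and-reimburse'' strategy of Butkovsky, Kulik, and Scheutzow \cite{BKS}.
Our drift is a finite version of the infinitesimal shift behind the
Bismut--Elworthy--Li formula \cite{EL}. Moment bounds in terms of the heat flow of the
initial profile can be found in Chen and Dalang \cite{CD}. Our bound on negative moments
adapts the stopping-time method of Mueller \cite{Mueller1} and Mueller and Nualart
\cite{MN}, which we apply to a real-valued semimartingale instead of the spatial
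infimum. For the use of the total mass and its fractional moments in proving
dissipation, see \cite{CCKK,KKMS}.

The theorem is stated in \S\ref{sec:main}. The estimates for \eqref{SHE} are derived
in \S\ref{sec:facts}, the coupling of the noises is described in \S\ref{sec:coupling},
and the interpolation is carried out in \S\ref{sec:Pf}.

Let us fix some notation. We write $\log_+z=\log(z\vee\e)$, $\|\cdot\|_k$ for the norm
of $L^k(\Omega)$, $\langle\cdot\,,\cdot\rangle$ for the inner product of $L^2(\T)$, and
$|x|$ for the distance from $x$ to $0$ in $\T$. The relation $A\lesssim B$ means that
$A\le CB$ for a constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. The
heat kernel is
\[
 p_t(x)=(4\pi t)^{-1/2}\sum_{j\in\Z}\e^{-(x+2j)^2/(4t)}\qquad(t>0,\ x\in\T).
\]
Let $\{\sF(t)\}_{t\ge0}$ be the usual augmentation of the filtration generated by $w_0$
and the noise. For predictable random fields $F$ and $G$, set
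\[
 I[F,G](t,x)=\int_{(0,t)\times\T}p_{t-s}(x-y)
 \big[F(s,y)\,\dd s\,\dd y+G(s,y)\,W(\dd s\,\dd y)\big].
\]
Equation \eqref{SHE} is understood in the mild sense,
$w(t)=p_t*w_0+I[f(w),g(w)](t)$.

\section{The Main Result}\label{sec:main}

The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
The profile $w_0:\T\to\R_+$ is independent of $\dot W$, all moments of $\sup_\T w_0$ are
finite, and $\int_\T w_0>0$ a.s. The nonrandom functions $f,g:\R\to\R$ vanish at zero, and:
\begin{compactenum}
\item they are Lipschitz continuous, with right derivatives $\mu$ and $\sigma$ at zero;
\item $\Lg=\inf_{z>0}|g(z)/z|$ is positive;
\item for some $\chi>1/2$,
\[
 |z^{-1}f(z)-\mu|+|z^{-1}g(z)-\sigma|\lesssim|\log z|^{-\chi}\qquad\forall z\in(0,1).
\]
\end{compactenum}
\end{assumption}

Part (2) implies that $\sigma\ne0$. Parts (1) and (3) imply that, for all $z>0$,
\begin{equation}\label{ell}
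 |f(z)-\mu z|+|g(z)-\sigma z|\lesssim z\,\ell(z),
 \qquad\text{where }\ell(z)=[\log_+(1/z)]^{-\chi}.
\end{equation}
The function $\ell$ is nondecreasing and bounded by one.

\begin{theorem}\label{th:main}
In addition to Assumption \ref{ass}, suppose that
\begin{equation}\label{cond:f}
 \sup_{z>0}\frac{f(z)}{z}<\frac{\Lg^2}{4}.
\end{equation}
Given $\varepsilon\in(0,1)$, there is a nonrandom $S>0$ and a probability space that
carries a solution $w$ of \eqref{SHE}, a space-time white noise $\dot W_0$ on
$(S,\infty)\times\T$ that is independent of $\{w(t)\}_{t\le S}$, and the solution $u$ of
\begin{equation}\label{eq:main}
\left[\begin{aligned}
 &\partial_tu=\partial_x^2u+\mu u+\sigma u\dot W_0&&\text{on }(S,\infty)\times\T,\\
 &u(S)=w(S)&&\text{on }\T,
\end{aligned}\right.
\end{equation}
such that, for every $\beta\in(0,\chi)$,
\[
 \P\left\{\|\log w(t)-\log u(t)\|_{C(\T)}=O(t^{-\beta})\text{ as }t\to\infty\right\}
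 \ge1-\varepsilon.
\]
\end{theorem}

\begin{remark}[The hypotheses]
The main theorem of \cite{KKM} assumes that $\chi>2$ and
$\sup_{z>0}|f(z)/z|<\Lg^2/64$, and reaches this conclusion for some $\beta\in(0,1)$.
It is therefore contained in Theorem \ref{th:main}. In \cite{KKM}, part (3) of
Assumption \ref{ass} is written with suprema over $(0,z)$ on the left. That form is
equivalent, since the left side is continuous and the right side is increasing.
\end{remark}

\begin{remark}[The coupling]
As in the theorem of \cite{KKM}, a coupling means a joint realization of two solutions.
The construction there is also adapted to a common filtration, and we do not claim this
for ours. That property is not part of either theorem, and it plays no role in the
transfer of limit theorems from $u$ to $w$.
\end{remark}

\section{A Few Preliminary Estimates}\label{sec:facts}

We take for granted the following classical facts; see \cite[Chapter 3]{Walsh} and
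\cite{DZ,Kh}. The first two apply in particular to \eqref{PAM}.

\smallskip
\begin{compactenum}[(a)]
\item Equation \eqref{SHE} has a unique solution whose second moments are bounded on
bounded time intervals, and its higher moments are likewise bounded. The solution is
continuous for $t>0$, and for $t\ge0$ if $w_0$ is continuous. The mild form is equivalent
to the weak form, in which the equation is tested against smooth functions on $\T$. The
strong Markov property holds: after a finite stopping time $\tau$, the field $w$ solves
\eqref{SHE} from $w(\tau)$ with the shifted noise, which is independent of $\sF(\tau)$.

\item Almost surely, $w>0$ on $(0,\infty)\times\T$; see \cite{Mueller1,Shiga}.

\item For $k\ge2$ and a nonrandom kernel $q=q(s,y)$, the Burkholder--Davis--Gundy,
Minkowski, and Cauchy--Schwarz inequalities give
\begin{equation}\label{BDG}
\begin{split}
 &\bigg\|\sup_{r\le3}\Big|\int_{(0,r)\times\T}q\,
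 \big[F\,\dd s\,\dd y+G\,W(\dd s\,\dd y)\big]\Big|\bigg\|_k^2\\
 &\hskip1.2in\lesssim\int_0^3\!\!\int_\T q^2\,\big(\|F\|_k+\|G\|_k\big)^2\,\dd y\,\dd s.
\end{split}
\end{equation}

\item For $\zeta=(t,x)$ and $\zeta'=(t',x')$ in $[0,3]\times\T$, write
$|\zeta-\zeta'|=|t-t'|+|x-x'|$. With the convention that $p_r=0$ for $r<0$,
\begin{equation}\label{incr}
 \int_0^3\!\!\int_\T|p_{t-s}(x-y)-p_{t'-s}(x'-y)|^2\,\dd y\,\dd s
 \lesssim|\zeta-\zeta'|^{1/2}.
\end{equation}
\end{compactenum}
\smallskip

In \S\S\ref{sub:mom}--\ref{sub:track} we fix $k\ge2$ and take the initial profile to be a
nonrandom continuous function $\varphi>0$. We write
\[
 H(t,x)=(p_t*\varphi)(x),\qquad m=\int_\T\varphi(x)\,\dd x,\qquad B=[1,3]\times\T,
\]
and note that $H\asymp m$ on $B$. \emph{The implied constants never depend on $\varphi$.}

\subsection{Moment Bounds}\label{sub:mom}

Let $\kappa(s,t)=s^{-1/2}+(t-s)^{-1/2}$.

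\begin{lemma}\label{lem:heat}
For $0<s<t\le3$ and $x\in\T$,
\[
 \int_\T p_{t-s}(x-y)^2H(s,y)^2\,\dd y\lesssim\kappa(s,t)\,H(t,x)^2.
\]
\end{lemma}

\begin{proof}
For $t\le3$ we have $p_t(x)\asymp t^{-1/2}\e^{-|x|^2/(4t)}$. Since
$|x-z|^2/t\le|x-y|^2/(t-s)+|y-z|^2/s$, it follows that
$p_{t-s}(x-y)p_s(y-z)\lesssim\kappa(s,t)p_t(x-z)$. Integration against $\varphi(z)\,\dd z$
gives
\[
 p_{t-s}(x-y)H(s,y)\lesssim\kappa(s,t)H(t,x).
\]
The integral of the left side in $y$ equals $H(t,x)$, and the lemma follows.
\end{proof}

The next lemma will be applied both to $w$ and to the linearization error.

\begin{lemma}\label{lem:mom}
Let $a,b,K\ge0$. Suppose that $X=aH+I[F,G]$ is bounded in $L^k(\Omega)$ on
$[0,3]\times\T$, and that $\|F\|_k+\|G\|_k\le K(\|X\|_k+bH)$ pointwise there. Then, with
constants that depend only on $(k,K)$,
\begin{align}
 \|X(\zeta)\|_k&\lesssim(a+b)\,H(\zeta)&&\forall\zeta\in[0,3]\times\T,\label{size}\\
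 \|X(\zeta)-X(\zeta')\|_k&\lesssim(a+b)\,m\,|\zeta-\zeta'|^{1/4}
 &&\forall\zeta,\zeta'\in B.\label{Holder}
\end{align}
\end{lemma}

\begin{proof}
For $\lambda>0$, let $N$ be the supremum of $\e^{-\lambda t}\|X(t,x)\|_k^2/H(t,x)^2$ over
$[0,3]\times\T$. It is finite because $H\ge\min\varphi>0$. By \eqref{BDG} and
Lemma \ref{lem:heat},
\[
 N\lesssim a^2+b^2+N\sup_{t\le3}\int_0^t\kappa(s,t)\,\e^{-\lambda(t-s)}\,\dd s
 \lesssim a^2+b^2+\lambda^{-1/2}N,
\]
with constants that do not depend on $\lambda$. A large choice of $\lambda=\lambda(k,K)$
gives \eqref{size}.

For \eqref{Holder}, note first that $|H(\zeta)-H(\zeta')|\lesssim m|\zeta-\zeta'|$ on $B$.
Let $q(s,y)=p_{t-s}(x-y)-p_{t'-s}(x'-y)$. By \eqref{BDG} and \eqref{size}, it remains to
check that
\[
 \int_0^3\!\!\int_\T q^2H^2\,\dd y\,\dd s\lesssim m^2|\zeta-\zeta'|^{1/2}.
\]
For $s\ge1/2$, use $H\lesssim m$ and \eqref{incr}. For $s<1/2$, use
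$\int_\T H(s,y)^2\,\dd y\lesssim m^2s^{-1/2}$ and $|q|\lesssim|\zeta-\zeta'|$; the latter
holds because $p$ is smooth on $[1/2,3]\times\T$.
\end{proof}

Since $|f(z)|+|g(z)|\lesssim|z|$, the lemma applies to $X=w$ with $(a,b)=(1,0)$.

\subsection{Negative Moments}

\begin{lemma}\label{lem:neg}
For $0<t\le3$ and $x\in\T$, we have $\|1/w(t,x)\|_k\lesssim1/H(t,x)$.
\end{lemma}

\begin{proof}
Define $Y_r=(p_{t-r}*w(r))(x)$ for $0\le r\le t$. This is a positive continuous process
that runs from $Y_0=H(t,x)$ to $Y_t=w(t,x)$. By the mild form and the stochastic Fubini
theorem,
\[
 Y_r=Y_0+\int_{(0,r)\times\T}p_{t-s}(x-y)
 \big[f(w)\,\dd s\,\dd y+g(w)\,W(\dd s\,\dd y)\big].
\]
Hence \eqref{BDG}, \eqref{size}, and Lemma \ref{lem:heat} show that, for all $\delta>0$,
\[
 \E\sup_{r\le\delta\wedge t}|Y_r-Y_0|^2
 \lesssim Y_0^2\int_0^{\delta\wedge t}\kappa(s,t)\,\dd s\le4Y_0^2\sqrt\delta.
\]
Let $\tau_j=\inf\{r\in[0,t]:Y_r=2^{-j}Y_0\}$, where $\inf\varnothing=\infty$. By
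Chebyshev's inequality, $\P\{\tau_1\le\delta\}\lesssim\sqrt\delta$. Therefore
\[
 \E\,\e^{-\lambda\tau_1}=\int_0^\infty\lambda\e^{-\lambda\delta}\,
 \P\{\tau_1\le\delta\}\,\dd\delta\lesssim\lambda^{-1/2}\qquad\forall\lambda>0.
\]
We may thus fix one $\lambda$ such that $\E\,\e^{-\lambda\tau_1}\le2^{-k-1}$ for every
choice of $(\varphi,t,x)$.

On $\{\tau_j<\infty\}$, and given $\sF(\tau_j)$, the strong Markov property identifies
$\tau_{j+1}-\tau_j$ with the time $\tau_1$ that belongs to the data
$(w(\tau_j),t-\tau_j,x)$; this time is infinite if $\tau_j=t$. By induction,
$\E\,\e^{-\lambda\tau_j}\le2^{-(k+1)j}$. Consequently,
\[
 \P\{H(t,x)/w(t,x)\ge2^j\}\le\P\{\tau_j\le3\}\le\e^{3\lambda}\,2^{-(k+1)j}
 \qquad\forall j\ge0.
\]
Multiply by $2^{k(j+1)}$ and sum over $j$ to bound the $k$th moment of $H(t,x)/w(t,x)$.
\end{proof}

\subsection{Tracking}\label{sub:track}

We first record a property of the function $\ell$ from \eqref{ell}.

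\begin{lemma}\label{lem:ell}
Let $\theta,C,A>0$. If a random variable $\xi>0$ satisfies $\E\,\xi^\theta\le CA^\theta$,
then $\|\ell(\xi)\|_k\lesssim\ell(A)$, with a constant that depends only on
$(k,\theta,C,\chi)$.
\end{lemma}

\begin{proof}
If $A\ge1$, then $\ell(\xi)\le1=\ell(A)$. If $A<1$, then
\[
 \|\ell(\xi)\|_k\le\ell(\sqrt A)+\P\{\xi>\sqrt A\}^{1/k}
 \le2^\chi\ell(A)+(CA^{\theta/2})^{1/k}\lesssim\ell(A).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:track}
Let $w$ and $v$ solve \eqref{SHE} and \eqref{PAM}, respectively, with the same noise and
the same initial profile $\varphi$. Then
\[
 \Big\|\sup_Bw\Big\|_k\lesssim m
 \qquad\text{and}\qquad
 \Big\|\sup_B\Big|\frac vw-1\Big|\,\Big\|_k\lesssim\ell\big(\|\varphi\|_{C(\T)}\big).
\]
\end{proposition}

\begin{proof}
We may assume that $k>8$. Kolmogorov's continuity theorem then says that every continuous
random field $X$ on the two-dimensional set $B$ satisfies
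\begin{equation}\label{Kol}
 \Big\|\sup_B|X|\Big\|_k\lesssim\sup_{\zeta\in B}\|X(\zeta)\|_k
 +\sup_{\zeta\ne\zeta'\in B}\frac{\|X(\zeta)-X(\zeta')\|_k}{|\zeta-\zeta'|^{1/4}}.
\end{equation}
This and Lemma \ref{lem:mom} prove the first assertion.

For the second, let $b=\ell(\|\varphi\|_{C(\T)})$ and $D=v-w$. Then $D=I[F,G]$, where
\[
 F=\mu D+[\mu w-f(w)]\qquad\text{and}\qquad G=\sigma D+[\sigma w-g(w)].
\]
On $[0,3]\times\T$ we have $\E\,w\lesssim H\le\|\varphi\|_{C(\T)}$. By \eqref{ell} and
Lemma \ref{lem:ell}, the two terms in square brackets therefore have $L^k(\Omega)$-norm
$\lesssim\|w\|_{2k}\|\ell(w)\|_{2k}\lesssim bH$. So Lemma \ref{lem:mom} applies to $X=D$,
with $a=0$ and this $b$, for moments of every order. Now
\[
 \frac{D(\zeta)}{w(\zeta)}-\frac{D(\zeta')}{w(\zeta')}
 =\frac{D(\zeta)-D(\zeta')}{w(\zeta)}
 +\frac{D(\zeta')\,[w(\zeta')-w(\zeta)]}{w(\zeta)\,w(\zeta')}.
\]
Apply H\"older's inequality together with Lemmas \ref{lem:mom} and \ref{lem:neg}. Since
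$H\asymp m$ on $B$, the powers of $m$ cancel, and we obtain
\[
 \Big\|\frac{D(\zeta)}{w(\zeta)}\Big\|_k\lesssim b,\qquad
 \Big\|\frac{D(\zeta)}{w(\zeta)}-\frac{D(\zeta')}{w(\zeta')}\Big\|_k
 \lesssim b\,|\zeta-\zeta'|^{1/4}\qquad\forall\zeta,\zeta'\in B.
\]
The second assertion follows from \eqref{Kol} with $X=D/w$.
\end{proof}

\subsection{Dissipation}

We return to the initial profile $w_0$ of Assumption \ref{ass}. From now on, constants may
depend on its law.

\begin{lemma}\label{lem:diss}
Under \eqref{cond:f}, there exist $\theta\in(0,1)$ and $\gamma>0$ such that
\[
 \E\,\|w(n)\|_{C(\T)}^\theta\lesssim\e^{-\theta\gamma n}
 \qquad\text{for all integers }n\ge2.
\]
\end{lemma}

\begin{proof}
Take $\theta$ so small that $\gamma=\frac14(1-\theta)\Lg^2-\sup_{z>0}[f(z)/z]$ is positive.
The total mass $M(t)=\int_\T w(t,x)\,\dd x$ is positive. By the weak form of \eqref{SHE}, it
is a continuous semimartingale with drift $\int_\T f(w)\,\dd x$, and its quadratic variation
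grows at the rate
\[
 \int_\T g(w)^2\,\dd x\ge\Lg^2\int_\T w^2\,\dd x\ge\tfrac12\Lg^2M^2.
\]
By It\^o's formula, the drift of $M^\theta$ is
\[
 \theta M^{\theta-1}\int_\T f(w)\,\dd x
 -\tfrac12\theta(1-\theta)M^{\theta-2}\int_\T g(w)^2\,\dd x\le-\theta\gamma M^\theta.
\]
Thus $\e^{\theta\gamma t}M(t)^\theta$ is a positive local supermartingale, and Fatou's lemma
gives $\E\,M(t)^\theta\lesssim\e^{-\theta\gamma t}$. Finally, the Markov property at time
$n-1$, the first part of Proposition \ref{pr:track}, and Jensen's inequality give
$\E\,\|w(n)\|_{C(\T)}^\theta\lesssim\E\,M(n-1)^\theta$.
\end{proof}

\section{A Coupling Estimate for the Noise}\label{sec:coupling}

Let $(\Omega,\P)$ be the canonical space of $(w_0,\dot W)$, and fix $S>0$. Write
$\omega=(\omega_-,\omega_+)$, where $\omega_-$ records $w_0$ and the noise up to time $S$,
and $\omega_+$ records the noise after time $S$. Then $\P=\P_-\otimes\P_+$. The following
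is the usual combination of Girsanov's theorem with a maximal coupling (compare
\cite{BKS}), arranged so that $\omega_-$ is left unchanged.

\begin{proposition}\label{pr:coupling}
Let $\varepsilon\in(0,1)$, and let $h$ be a predictable random field such that
$\int_S^\infty\!\int_\T h^2\,\dd x\,\dd t\le\varepsilon^2/2$ a.s. Then there is a probability
measure $\Q$, equivalent to $\P$ and with density in $L^2(\P)$, such that:
\begin{compactenum}
\item under $\Q$, the field $\dot W+h$ is a space-time white noise on $(S,\infty)\times\T$
for the filtration $\{\sF(t)\}_{t\ge S}$, and is in particular independent of $\sF(S)$;
\item there is a random pair $(\omega,\omega')$, with marginal laws $\P$ and $\Q$, for which
$\omega'_-=\omega_-$ always, and $\omega'=\omega$ with probability at least
$1-\varepsilon/2$.
\end{compactenum}
\end{proposition}

\begin{proof}
Define $\dd\Q=Z\,\dd\P$, where
\[
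 Z=\exp\bigg(-\int_{(S,\infty)\times\T}h\,W(\dd t\,\dd x)
 -\frac12\int_S^\infty\!\!\int_\T h^2\,\dd x\,\dd t\bigg).
\]
Novikov's condition holds for $h$ and for $2h$. Hence $\E(Z\mid\sF(S))=1$ and
$\E Z^2\le\e^{\varepsilon^2/2}\le1+\varepsilon^2$. Part (1) is Girsanov's theorem
\cite[Theorem 10.14]{DZ}.

For part (2), sample $\omega$ from $\P$ and set $\omega'_-=\omega_-$. With probability
$Z(\omega)\wedge1$, let $\omega'_+=\omega_+$. Otherwise, sample $\omega'_+$ from the law whose
$\P_+$-density is proportional to $(Z(\omega_-,\cdot)-1)_+$. For almost every $\omega_-$ we
have $\int Z\,\dd\P_+=1$, and so $\int(1-Z)_+\,\dd\P_+=\int(Z-1)_+\,\dd\P_+$. Given
$\omega_-$, the $\P_+$-density of $\omega'_+$ is therefore $(Z\wedge1)+(Z-1)_+=Z$. This shows
that $\omega'$ has law $\Q$. The probability of resampling is
\[
 \E(1-Z)_+=\tfrac12\E|Z-1|\le\tfrac12(\E Z^2-1)^{1/2}\le\varepsilon/2.\qedhere
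\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:Pf}

We work on the canonical space. For each integer $n\ge2$, let $v_n$ solve \eqref{PAM} on
$(n,\infty)\times\T$, with the noise $\dot W$ and with $v_n(n)=w(n)$. Define
\[
 R_n=\sup_{[n+1,n+3]\times\T}\Big|\frac{v_n}{w}-1\Big|\quad(n\ge2),
 \qquad\rho_n=R_{n-1}\vee R_n\quad(n\ge3).
\]
Apply Proposition \ref{pr:track} conditionally on $\sF(n)$, and then Lemmas \ref{lem:ell}
and \ref{lem:diss}. For every $k\ge2$, this gives
\[
 \|R_n\|_k\lesssim\big\|\ell\big(\|w(n)\|_{C(\T)}\big)\big\|_k
 \lesssim\ell(\e^{-\gamma n})\lesssim n^{-\chi}.
\]
If $\beta<\chi$, then $\P\{R_n>n^{-\beta}\}\lesssim n^{-k(\chi-\beta)}$, which is summable for
large $k$. By the Borel--Cantelli lemma, and because $\chi>1/2$, we have almost surely
\begin{equation}\label{rho}
 \rho_n=O(n^{-\beta})\ \text{ for every }\beta<\chi,
 \qquad\text{and}\qquad\sum_{n\ge3}\rho_n^2<\infty.
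\end{equation}
The rest of the proof has three stages. We interpolate between the $v_n$, stop the
interpolation if its drift becomes too large, and then change the noise.

\subsection{The first stage}

Let $S\ge2$ be an integer. The Lipschitz functions
\[
 \alpha_S(t)=1\wedge(S+3-t)_+,\qquad\alpha_n(t)=(1-|t-n-2|)_+\quad(n>S)
\]
form a partition of unity on $[S,\infty)$. For $t\ge S$, define
\[
 V(t)=\sum_{n\ge S}\alpha_n(t)\,v_n(t)
 \qquad\text{and}\qquad
 h_S(t)=\frac1{\sigma V(t)}\sum_{n\ge S}\alpha_n'(t)\,v_n(t).
\]
Here $\alpha'_n$ is the right derivative. Terms with $n>t$ have zero coefficients and are
omitted. The field $V$ is positive because every $v_n$ is.

On $[S,S+2)$ we have $V=v_S$ and $h_S=0$. On $[n+1,n+2)$, where $n>S$, the field $V$ is a
convex combination of $v_{n-1}$ and $v_n$, and $h_S=(v_n-v_{n-1})/(\sigma V)$. It follows that
\begin{equation}\label{V/w}
 |V/w-1|\le\rho_n\qquad\text{on }[n+1,n+2)\times\T,
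\end{equation}
and that $|h_S|\le4\rho_n/|\sigma|$ on the same set if $\rho_n\le1/2$. Therefore
\[
 \int_S^\infty\!\!\int_\T h_S^2\,\dd x\,\dd t\le\frac{32}{\sigma^2}\sum_{n>S}\rho_n^2
 \qquad\text{whenever }\sup_{n>S}\rho_n\le\tfrac12.
\]
The $\rho_n$ do not depend on $S$, so by \eqref{rho} the left side tends to zero a.s.\ as
$S\to\infty$. We can thus fix a nonrandom $S$ so large that the stopping time
\[
 \tau=\inf\bigg\{t\ge S:\ \int_S^t\!\!\int_\T h_S^2\,\dd x\,\dd s\ge\frac{\varepsilon^2}2\bigg\}
\]
satisfies $\P\{\tau<\infty\}\le\varepsilon/2$.

\subsection{The second stage}

Freeze the weights at time $\tau$; that is, let
\[
 U(t)=\sum_{n\ge S}\alpha_n(t\wedge\tau)\,v_n(t)
 \qquad\text{and}\qquad h(t)=h_S(t)\mathbf 1_{\{t\le\tau\}}.
\]
Then $U(S)=w(S)$, $U=V$ up to time $\tau$, and
$\int_S^\infty\!\int_\T h^2\,\dd x\,\dd t\le\varepsilon^2/2$.

Let $\psi\in C^\infty(\T)$. The weak form of the equation for $v_n$ reads
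\[
 \dd\langle v_n,\psi\rangle=\langle v_n,\psi''+\mu\psi\rangle\,\dd t
 +\sigma\int_\T v_n\psi\,W(\dd t\,\dd x)\qquad(t\ge n).
\]
The weight $\alpha_n(t\wedge\tau)$ is adapted and Lipschitz in $t$, and for $n>S$ it vanishes
until time $n+1$. Only finitely many weights are nonzero on a bounded time interval. We may
therefore integrate by parts and sum over $n$. Since
$\sum_n\alpha_n'(t)\mathbf 1_{\{t\le\tau\}}v_n(t)=\sigma U(t)h(t)$, the result is
\begin{equation}\label{U}
 \dd\langle U,\psi\rangle=\langle U,\psi''+\mu\psi\rangle\,\dd t
 +\sigma\int_\T U\psi\,\big[W(\dd t\,\dd x)+h\,\dd t\,\dd x\big].
\end{equation}

\subsection{The final stage}

Apply Proposition \ref{pr:coupling} to $h$, and let $\Q$ and $(\omega,\omega')$ be as
described there. Since $0<U(t)\le\sum_{S\le n\le t}v_n(t)$ and $\dd\Q/\dd\P\in L^2(\P)$, the
second moments of $U$ under $\Q$ are bounded on bounded time intervals. Hence \eqref{U} shows
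that, under $\Q$, the field $U$ is the solution of the parabolic Anderson model that starts
from $w(S)$ at time $S$ and is driven by the white noise $\dot W+h$.

On the probability space of the pair $(\omega,\omega')$, take
\[
 w=w(\omega),\qquad u=U(\omega'),\qquad\dot W_0=(\dot W+h)(\omega').
\]
Because $\omega$ has law $\P$, the field $w$ solves \eqref{SHE}. Because $\omega'$ has law
$\Q$, the field $\dot W_0$ is a white noise independent of $\omega'_-$, and $u$ solves the
linear equation driven by $\dot W_0$. The path $\{w(t)\}_{t\le S}$ is a function of
$\omega_-=\omega'_-$. It is therefore independent of $\dot W_0$, and $u(S)=w(S)$ a.s. This
verifies \eqref{eq:main}.

The event $\{\omega'=\omega,\ \tau(\omega)=\infty\}$ has probability at least
$1-\varepsilon$. On this event $u=V(\omega)$ at all times $t\ge S$, so \eqref{rho} and
\eqref{V/w} show that, almost surely there,
\[
 \|u(t)/w(t)-1\|_{C(\T)}=O(t^{-\beta})\quad\text{as }t\to\infty,\text{ for every }\beta<\chi.
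\]
Since $|\log z|\le2|z-1|$ when $|z-1|\le1/2$, the theorem follows.\qed

\end{document}
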